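\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\G{\mathcal{G}}
\def\dR{\mathbb{R}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sampling-based bottleneck pathfinding via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and self-contained proof of the theorems of Solovey
  and Halperin that a random geometric graph on $n$ points of
  $[0,1]^d$ contains a path of asymptotically optimal
  \emph{bottleneck} cost. A single argument, made of a union bound and
  the pigeonhole principle, covers both standard and monotone paths.
  It uses no connectivity or percolation theorem. The proof applies to
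  the connection radius $\gamma(\log n/n)^{1/d}$ for every constant
  $\gamma>0$, which enlarges the range of both theorems.
\end{abstract}

\section{Introduction}
This paper is about paths in the cube $[0,1]^d$ whose quality is
measured by the worst point they visit, according to a given cost map.
For example, the Fr\'echet distance between two curves is the cost of
the best monotone path across the unit square, where a point of the
square stands for a position on each curve, and its cost is the
distance between these positions.

Solovey and Halperin~\cite{SH16} proposed to draw $n$ random points,
join those within distance $r_n$, and return the best path in the
resulting graph. Their main results state that this method is
asymptotically optimal for $r_n=\gamma(\log n/n)^{1/d}$ in two
settings. For unrestricted paths~\cite[Theorem~1]{SH16} they require
\[\gamma>\gamma_0:=2(2d\theta_d)^{-1/d},\]
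where $\theta_d$ is the volume of the unit ball. For monotone
paths~\cite[Theorem~2]{SH16} they require that $\gamma$ tend to
infinity with $n$.

\subparagraph*{Contribution.} We prove both theorems, for every
constant $\gamma>0$, from first principles. The usual elementary
approach lays a row of small cells along the optimal path and asks for
a sample in each cell, which fails when $\gamma$ is small. We lay a
constant number $K$ of rows side by side, like the lanes of a road, and
allow some cells to be empty. By a union bound, no stretch of length
$K^2$ has $K$ empty cells. Each such stretch therefore has an intact
lane, along which we advance, and an intact $K\times K$ block, in which
we change lanes. As a by-product, the radius used for standard paths
suffices for monotone paths too, which answers a question
of~\cite[Section~6.3]{SH16}.

\subparagraph*{Organization.} Section~\ref{sec:related} compares the
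argument with earlier ones. Sections~\ref{sec:problem}
and~\ref{sec:algorithm} recall the problem and the algorithm.
Section~\ref{sec:analysis} contains the theorems and their proofs.

\section{Related work}\label{sec:related}
We describe the existing proofs, and then the ideas that we borrow. None
of the results quoted here is used in our proofs.

\subsection{Bottleneck pathfinding}
The constant $\gamma_0$ is the threshold for connectivity of the whole
graph (see Penrose~\cite{Pen03}). The proof of the standard case
in~\cite{SH16} starts from this sharp threshold, and transfers it to a
neighborhood of the optimal path through the localization and
tessellation theorems of Solovey, Salzman and Halperin~\cite{SSH16}.
The monotone case is treated there separately, with a single row of
boxes that must all be occupied. In a sequel, Solovey and
Halperin~\cite{SH17} considered constant $\gamma>2^{1/d}\gamma_0$ and
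obtained paths in which all but a vanishing fraction of the edges are
monotone.

Solovey and Kleinbort~\cite{SK20} proved optimality in the standard
case for a radius of order $n^{-1/d}$, when the start and target are
attached with a larger radius, of order $n^{-1/d}\log^{1/(d-1)}n$.
Their radius between samples is smaller than ours. Their proof relies
on the theory of supercritical continuum percolation, including
estimates on the clusters in a box and on graph distances.

\subsection{Motion planning and random networks}
Covering a path with one row of balls is the classical way to analyze
sampling-based planners; see Kavraki, Kolountzakis and
Latombe~\cite{KKL98} and Karaman and Frazzoli~\cite{KF11}. Janson et
al.~\cite{JSCP15} refined this method to reach
$\gamma>2^{1/d}\gamma_0$, which does not cover the range
of~\cite[Theorem~1]{SH16}. Our proof is a version of it with several
rows. Working on one piece of the path at a time, and using half the
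radius so that the pieces can be joined, follows the monotone proof
in~\cite{SH16}.

Paths of occupied cells that cross a thin strip appear as the
``highways'' of Franceschetti et al.~\cite{FDTT07}, who find them by
percolation. D\'iaz et al.~\cite{DMPP14} build paths greedily in a thin
planar strip, for radii well above the connectivity threshold. That a
$K\times K$ array with fewer than $K$ faults has a faultless row and a
faultless column is folklore.

\section{Problem statement}\label{sec:problem}
We keep the setting of~\cite{SH16}. The dimension $d\geq2$ is fixed,
$\|\cdot\|$ is the Euclidean norm, and logarithms are natural. We write
$\B_r(\Gamma)$ for the open $r$-neighborhood of a point, set or path
$\Gamma$, and $ab$ for the segment from $a$ to $b$. The notation
$x\preceq y$ means that $x_k\leq y_k$ for all $k$, and $x\prec y$ that
$x_k<y_k$ for all $k$. As in~\cite{SH16}, an event holds \emph{almost
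surely} (a.s.) if its probability tends to $1$ as $n\to\infty$.

Fix $S,T\in[0,1]^d$, and let $\Sigma(S,T)$ be the set of continuous
paths $\sigma:[0,1]\to[0,1]^d$ from $S$ to $T$. A path is
\emph{monotone} if $\sigma(\tau)\preceq\sigma(\tau')$ whenever
$\tau<\tau'$, and \emph{strictly monotone} if the same holds with
$\prec$. A \emph{cost map} is an arbitrary function
$\M:[0,1]^d\to\dR$, and the cost of a path is
$\M(\sigma)=\sup_\tau\M(\sigma(\tau))$.

\begin{definition}
  The \emph{standard} bottleneck-pathfinding problem is to minimize
  $\M(\sigma)$ over $\Sigma(S,T)$. The \emph{strong} problem is to
  minimize it over the monotone paths in $\Sigma(S,T)$.
\end{definition}

\section{Algorithmic framework}\label{sec:algorithm}
Let $\X_n$ consist of $n$ independent uniform \emph{samples} from
$[0,1]^d$.

\begin{definition}
  The \emph{random geometric graph} $\G_n$ has the vertex set
  $\X_n\cup\{S,T\}$. Two vertices are joined by a straight edge when
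  their distance is at most $r_n$.
\end{definition}

The algorithm of~\cite{SH16} outputs a cheapest path from $S$ to $T$ in
$\G_n$, or a cheapest monotone one for the strong problem. To analyze
it, we only need to exhibit one good path.

\section{Theoretical foundations}\label{sec:analysis}
Random samples cannot follow a curve exactly, so the output is compared
with paths whose cost is stable under small perturbations.

\begin{definition}[\cite{SH16}]
  A path $\sigma\in\Sigma(S,T)$ is \emph{robust} if for each $\eps>0$
  there is $\delta>0$ such that all paths of $\Sigma(S,T)$ inside
  $\B_\delta(\sigma)$ cost at most $(1+\eps)\M(\sigma)$. A robust path
  of least cost is \emph{robustly optimal}. In the strong problem the
  least cost is taken over monotone robust paths.
\end{definition}

\subsection{(Standard) Bottleneck cost}

\begin{theorem}\label{thm:standard}
  Let $\sigma^*$ be robustly optimal, and let
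  $r_n\geq\gamma(\log n/n)^{1/d}$ for some constant $\gamma>0$ and all
  large $n$. Then a.s.\ $\G_n$ contains a path
  $\sigma_n\in\Sigma(S,T)$ with
  $\M(\sigma_n)\leq(1+o(1))\M(\sigma^*)$.
\end{theorem}

The case $\gamma>\gamma_0$ is~\cite[Theorem~1]{SH16}.\footnote{Both
  theorems of~\cite{SH16} are written with an equality sign, and what
  is proved there is this upper bound. If $\M$ is continuous and
  positive then every path is robust, so the matching lower bound holds
  by definition. For arbitrary $\M$ the lower bound is false. Let $\M$
  be $2$ at the rational points other than $S,T$, and $1$ elsewhere.
  Every robust path then costs $2$, while with probability one every
  edge incident to a sample costs~$1$.}
Enlarging the radius only adds edges, so from now on we take
$r_n=\gamma(\log n/n)^{1/d}$. The first lemma follows a single segment,
and contains all the probability estimates of the paper.

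\begin{lemma}\label{lem:segment}
  Fix $a,b\in[0,1]^d$ with $0<\|b-a\|<1$. There is a constant $K$ such
  that a.s.\ some sequence $a=x_0,x_1,\ldots,x_m=b$, with $m\geq2$ and
  $x_1,\ldots,x_{m-1}\in\X_n$, satisfies for all $1\leq j\leq m$:
  (i)~$\|x_j-x_{j-1}\|\leq r_n/2$; (ii)~$x_j\in\B_{Kr_n}(ab)$;
  (iii)~if $a\prec b$ then $x_{j-1}\prec x_j$.
\end{lemma}

\begin{proof}
  \emph{The cells.} Let $v=b-a$, and let $\mu$ be the smallest nonzero
  number among $|v_1|,\ldots,|v_d|$. Fix a vector $w$, linearly
  independent of $v$, such that $\|w\|\leq\mu/2$ and the translate
  $ab+w$ lies in the open cube. (As $\|v\|<1$, a slight push of the
  midpoint of $ab$ toward the center of the cube puts the segment in
  the open cube. Perturb the push to make it independent of $v$.) Fix
  $\rho>0$ so small that $\B_\rho(ab+w)\subset[0,1]^d$ and the balls
  $\B_\rho(jv+iw)$, $i,j\in\mathbb Z$, are pairwise disjoint. In
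  particular $2\rho\leq\|w\|$. Set
  \[c=\theta_d(\rho\gamma/5)^d,\qquad K=\lceil1/c\rceil,\qquad
    m=\lceil4/r_n\rceil .\]
  Of these only $m$ depends on $n$, and we take $n$ so large that
  $K^2<m\leq5/r_n$. The \emph{cell} in \emph{column} $j$ and
  \emph{lane} $i$ is the ball
  \[C_{j,i}=\B_{\rho/m}\Bigl(a+\frac{jv+iw}{m}\Bigr),\qquad
    1\leq j<m,\quad 1\leq i\leq K.\]
  Each of its points has the form $p+\frac im(w+y)$ with $p\in ab$ and
  $\|y\|<\rho$, so it lies between the points $p$ and $p+w+y$ of the
  cube. The cells are thus disjoint subsets of the cube, each of volume
  $\theta_d(\rho/m)^d\geq c\log n/n$.

  \emph{The union bound.} A cell is \emph{empty} if it contains no
  sample. Any $k$ given cells are all empty with probability at most
  $(1-kc\log n/n)^n\leq n^{-ck}$. Hence the following hold a.s.:
  \begin{itemize}
  \item[(A)] the first $K^2$ and the last $K^2$ columns contain no
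    empty cell;
  \item[(B)] any $K^2$ consecutive columns contain fewer than $K$ empty
    cells.
  \end{itemize}
  Indeed, since $cK\geq1$ and $m=O(n^{1/d})$, the probability that
  either fails is at most
  \[2K^3n^{-c}+m\binom{K^3}{K}n^{-cK}=o(1).\]

  \emph{The route.} Assuming (A) and (B), we travel through nonempty
  cells from $C_{1,1}$ to $C_{m-1,1}$. Each step advances one column
  and changes the lane by at most one. A \emph{block} is a set of $K$
  consecutive columns, and it is \emph{clear} if it has no empty cell.
  From any cell in the first column of a clear block we can reach any
  cell in its last column.

  Suppose that we are in the first column of a clear block, as we are
  initially by~(A). If at least $K^2$ columns follow this block,
  consider the next $K^2$ of them (Figure~\ref{fig:route}). They split
  into $K$ blocks, and also into $K$ lanes. By~(B) and the pigeonhole
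  principle, one of these blocks and one of these lanes have no empty
  cell. We leave the current block in that lane, follow the lane to the
  first column of that block, and repeat. Once fewer than $K^2$ columns
  follow the current block, they have no empty cell by~(A), so we leave
  in lane $1$ and follow it to the end.

  \emph{The samples.} For $1\leq j<m$, let $x_j$ be a sample in the cell
  visited in column $j$. The endpoints $x_0=a$ and $x_m=b$ are the
  points $a+(jv+iw)/m$ with $i=0$ and $j=0,m$, so the lane index changes
  by at most one in the first and last steps as well. Therefore, for
  $1\leq j\leq m$,
  \[x_j-x_{j-1}=\frac{v+e_j}{m},\qquad\text{where }
    \|e_j\|<\|w\|+2\rho\leq\mu .\]
  As $\mu\leq\|v\|<1$, each step is shorter than $2/m\leq r_n/2$, which
  is~(i). The distance from $x_j$ to $ab$ is less than
  $(K\|w\|+\rho)/m\leq Kr_n$, which is~(ii). If $a\prec b$, then every
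  coordinate of $v$ is at least $\mu$, so every coordinate of $v+e_j$
  is positive, which is~(iii).
\end{proof}

\begin{figure}[t]
  \[
  \begin{array}{r|ccc||ccc|ccc|ccc|}
    \text{lane }3&\circ&\circ&\bullet&\bullet&\bullet&\bullet
      &\bullet&\bullet&\bullet&\bullet&\circ&\circ\\
    \text{lane }2&\circ&\bullet&\circ&\circ&\circ&\circ
      &\circ&\times&\circ&\circ&\circ&\circ\\
    \text{lane }1&\bullet&\circ&\circ&\circ&\times&\circ
      &\circ&\circ&\circ&\circ&\circ&\circ
  \end{array}
  \]
  \caption{One round of the route for $K=3$. The current block is on
    the left. The next nine columns have at most two empty cells
    ($\times$), which must miss a lane and a block. The route
    ($\bullet$) takes that lane to that block.}
  \label{fig:route}
\end{figure}

We now pass from segments to curves.

\begin{lemma}\label{lem:curve}
  Fix $\sigma\in\Sigma(S,T)$ and $\delta>0$. Then a.s.\ $\G_n$ contains
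  a path from $S$ to $T$ inside $\B_\delta(\sigma)$, which is monotone
  if $\sigma$ is strictly monotone.
\end{lemma}

\begin{proof}
  By uniform continuity there is an integer $\ell$ such that
  consecutive points of $\sigma(0),\sigma(1/\ell),\ldots,\sigma(1)$ are
  less than $\min\{1,\delta/2\}$ apart. The polygonal path $P$ through
  these points lies in $\B_{\delta/2}(\sigma)$. Discard its segments of
  length zero and apply Lemma~\ref{lem:segment} to the others. Since
  $\ell$ is fixed, a.s.\ all the resulting sequences exist.

  Concatenate the sequences and skip the inner corners of $P$. What
  remains consists of $S$, $T$ and samples. Each of its steps is made
  of at most two of the original steps, so by~(i) it is a path in
  $\G_n$. By~(ii) the vertices of this path, and hence its edges, are
  within distance $O(r_n)$ of $P$, so it lies in $\B_\delta(\sigma)$
  for large $n$. If $\sigma$ is strictly monotone, then (iii) applies
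  to every segment, and the path is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
  Let $k\geq1$ be an integer. Take the $\delta$ that robustness of
  $\sigma^*$ provides for $\eps=1/k$. By Lemma~\ref{lem:curve} there is
  $n_k$ such that for $n\geq n_k$, with probability at least $1-1/k$,
  the graph $\G_n$ contains a path from $S$ to $T$ inside
  $\B_\delta(\sigma^*)$. This path costs at most
  $(1+1/k)\M(\sigma^*)$. We may assume $n_1<n_2<\cdots$. For each $n$
  use the largest $k$ with $n_k\leq n$. This $k$ tends to infinity with
  $n$, and the theorem follows.
\end{proof}

\subsection{Strong bottleneck cost}
For monotone paths we assume $S\prec T$, as is done in~\cite{SH16}. This
is unavoidable: if $S\neq T$ share a coordinate, then all monotone paths
between them lie in one hyperplane, which with probability one contains
no sample.

\begin{theorem}\label{thm:strong}
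  Let $S\prec T$, let $\vec\sigma^*$ be robustly optimal for the strong
  problem, and let $r_n\geq\gamma(\log n/n)^{1/d}$ for some constant
  $\gamma>0$ and all large $n$. Then a.s.\ $\G_n$ contains a monotone
  path $\vec\sigma_n\in\Sigma(S,T)$ with
  $\M(\vec\sigma_n)\leq(1+o(1))\M(\vec\sigma^*)$.
\end{theorem}

This includes~\cite[Theorem~2]{SH16}, where
$r_n=\omega(1)(\log n/n)^{1/d}$. The path $\vec\sigma^*$ need not be
strictly monotone (it may be L-shaped), so we first tilt it.

\begin{proof}
  Given $0<\delta<1$, put $\eta=\delta/(2\sqrt d)$ and
  \[\sigma(\tau)=(1-\eta)\,\vec\sigma^*(\tau)
    +\eta\,\bigl(S+\tau(T-S)\bigr).\]
  Then $\sigma\in\Sigma(S,T)$ by convexity of the cube, and $\sigma$ is
  strictly monotone because $S\prec T$. Also
  $\|\sigma(\tau)-\vec\sigma^*(\tau)\|\leq\eta\sqrt d=\delta/2$. By
  Lemma~\ref{lem:curve}, a.s.\ $\G_n$ contains a monotone path from $S$
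  to $T$ inside $\B_{\delta/2}(\sigma)\subseteq\B_\delta(\vec\sigma^*)$.
  Since $\delta$ can be arbitrarily small, the proof of
  Theorem~\ref{thm:standard} now applies with $\vec\sigma^*$ in place
  of $\sigma^*$.
\end{proof}

\end{document}
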